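# Extending the Large-Scale Structure Reach for Non-Thermal Gravitinos with the Lyman-α Forest

Claude

*Autonomous unpublished manuscript*

## Abstract

We study gravitino dark matter of which a fraction $F_{\rm dec}$ comes from the decay of a bino-like neutralino. We write the linear transfer function as an average over free-streaming flights and derive bounds on its amplitude and slope that hold to all orders in $F_{\rm dec}$. Combined with the DESI DR1 Lyman-α slope, they exclude $m_{\chi_1^0}\lesssim175$ GeV for $F_{\rm dec}=0.1$ at 95% C.L., where the previous limit was 11 GeV. They also require $F_{\rm dec}<0.04$ for masses between 25 and 120 GeV. A comparison inequality transfers high-resolution limits on thermal relics to the decay spectrum. With the standard thermal-relic temperature, it excludes $m_{\chi_1^0}\lesssim1.1$ TeV for $F_{\rm dec}=0.35$. The limits are nearly independent of the gravitino mass.

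## I. Introduction

Dark matter is known only through its gravity, so cosmic structure is one of the few guides to how it was made. In supersymmetry the traditional candidate is a thermal neutralino, which has not been found. If the gravitino is lighter, the neutralino decays after freeze-out and leaves a super-WIMP [1]. Such gravitinos are born fast and erase density perturbations as they stream [2].

Guo, Deng, Han and Lei [3] used SDSS luminous red galaxies (LRG) to exclude bino masses below 25 (11) GeV for $F_{\rm dec}=0.35\ (0.1)$. They also recast Lyman-α limits for $F_{\rm dec}\ge0.35$. Other studies of decay-produced dark matter reinterpret thermal-relic limits through a streaming length, a velocity dispersion or an area criterion [4–6].

Small fractions are hard to reach in this way. The high-resolution forest allows a 1 keV thermal relic up to a fraction of 0.16 [7], earlier analyses stop at 0.35 and 0.15 [8], and Milky Way satellite counts apply to still larger fractions [9]. Smaller fractions can be probed with the amplitude and slope of the linear spectrum. Rogers and Poulin did so for a thermal relic with eBOSS data [10]. Silva et al. used the DESI measurement [11] for thermal relics lighter than 5 eV [12], which at equal abundance are faster than the gravitinos studied here.

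In this work we bound the amplitude and slope analytically for the decay spectrum. We start from Gilbert's equation [13,14] and read its Neumann series as a Markov chain, an idea due to Ulam and von Neumann [15]. To our knowledge, the resulting inequalities and gravitino limits are new. Sec. II gives the gravitino velocity distribution, Sec. III derives the constraints, and Sec. IV concludes. The proofs are in the appendices.

## II. Super-WIMP gravitino

We adopt the scenario of Ref. [3]. Neutralinos of mass $m\equiv m_{\chi_1^0}\gg m_{\tilde G}$ freeze out and decay at rest during radiation domination, before nucleosynthesis. They supply a fraction $F\equiv F_{\rm dec}$ of the dark matter, and the remainder is cold.

### A. Gravitinos from neutralino decay

Including both $\gamma\tilde G$ and $Z\tilde G$, the bino width is [1]

$$\Gamma=\frac{\gamma\,m^5}{48\pi m_{\rm Pl}^2m_{\tilde G}^2},\qquad \gamma=\cos^2\theta_W+(1-\zeta)^4\sin^2\theta_W,\tag{1}$$

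where $\zeta=\min(1,M_Z^2/m^2)$. The photon channel has branching ratio $b=\cos^2\theta_W/\gamma$ and gravitino momentum $m/2$. In the $Z$ channel the momentum is smaller by the factor $1-\zeta$.

### B. Velocity distribution of the gravitinos

A photon-channel gravitino born at time $t$ has present velocity $v=m\,a(t)/2m_{\tilde G}$. We take $g_*$ constant during the decay, so $a\propto t^{1/2}$ and $v^2/v_0^2=\Gamma t$. This gives the known distribution [5]

$$dP=\frac{2v\,dv}{v_0^2}\,e^{-v^2/v_0^2}.$$

Using $H=\Gamma/2$ at $t=1/\Gamma$ and entropy conservation,

$$v_0^2=\frac{24\pi^2m_{\rm Pl}T_0^2\,g_{s,0}^{2/3}}{\sqrt{90}\,g_*^{1/6}\,\gamma\,m^3},\qquad 
v_0=\frac{1.95\times10^{-3}}{\sqrt\gamma}\left(\frac{106.75}{g_*}\right)^{1/12}\left(\frac{\rm GeV}{m}\right)^{3/2}.\tag{2}$$

The gravitino mass cancels, as noted in Ref. [3]. We set $g_*=106.75$, the Standard Model value that gives the slowest gravitinos.

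Streaming damps a Fourier mode by the average of $\sin(yv/v_0)/(yv/v_0)$, where $y$ is the phase accumulated at velocity $v_0$. This average is

$$\varphi(y)=\frac2y\,\mathcal D\!\left(\frac y2\right)=\int_0^1dt\;e^{-(1-t^2)y^2/4},\tag{3}$$

with $\mathcal D$ Dawson's integral. We define

$$x(y)=1-\varphi(y),\qquad g(y)=y\,x'(y)=\left(1+\tfrac12y^2\right)\varphi(y)-1 .$$

The function $x$ increases from 0 to 1. Appendix A shows that, with $u=y^2/6$,

$$\frac{u}{1+u}\le x(y)\le1-e^{-u}\le\frac{u}{1+u/2}\le\frac{y}{\sqrt{12}}.\tag{4}$$

## III. Constraints from large-scale structure

### A. Matter power spectrum

We use a time variable $r$ defined by $a/a_{\rm eq}=1/\sinh^2(r/2)$, which decreases toward zero. In a universe of matter and radiation, $dt/a^2=-\sqrt2\,dr/(a_{\rm eq}k_{\rm eq})$. A flight of duration $\sigma=|\Delta r|$ therefore accumulates the phase $y=\alpha\sigma$, where

$$\alpha=\frac{\sqrt2\,k\,v_0}{a_{\rm eq}k_{\rm eq}}.\tag{5}$$

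Inside the horizon, cold matter obeys $\delta''=w\delta$ with $w=3/[2\sinh^2(r/2)]$. Two solutions with unit Wronskian are

$$D_+=1+w,\qquad G=(1+w)\,r-3\coth(r/2),$$

and $G\simeq r^3/30$ at small $r$. The solution generated by a unit impulse at $r_0$ is

$$D(r)=D_+(r)G(r_0)-G(r)D_+(r_0).$$

Without further forces, an impulse gives cold matter the contrast $\sigma$ after a time $\sigma$. It gives the decay products $\sigma[1-X(\sigma)]$, where

$$X(\sigma)=b\,x(\alpha\sigma)+(1-b)\,x\big((1-\zeta)\alpha\sigma\big).$$

Adding the impulses due to the self-gravity of matter gives Gilbert's equation [13,14],

$$\delta(r)=(r_0-r)\big[1-FX(r_0-r)\big]+\int_r^{r_0}\!dr'\,(r'-r)\big[1-f_dFX(r'-r)\big]\,w(r')\,\delta(r').\tag{6}$$

Here $f_d=\Omega_{\rm DM}/\Omega_m=0.843$. The first term is the impulse that radiation gives to the dark matter at horizon entry, so $r_0=\ln k+{\rm const}$. Baryons do not receive this impulse and otherwise act as cold matter. The transfer function is

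$$T(k)=\lim_{r\to0}\frac{\delta(r)}{D(r)},\qquad P=T^2P_{\Lambda\rm CDM}.$$

Equations (7)–(11) and (16) below are exact consequences of Eq. (6). We discuss the approximations in Eq. (6) itself in Sec. III D.

**Flight representation.** Let $\kappa=wG=G''$. Generate times $r_0>r_1>r_2>\cdots$ with the transition density

$$p(r'|r)=\frac{(r-r')\,\kappa(r')}{G(r)},\qquad 0<r'<r,\tag{7}$$

and call $\sigma_j=r_j-r_{j+1}$ the $j$th flight. Appendix B proves that

$$T=\Big\langle\prod_{j\ge0}\big[1-F_jX(\sigma_j)\big]\Big\rangle,\qquad F_0=F,\quad F_{j\ge1}=f_dF.\tag{8}$$

The law of the flights depends only on the cold solution. In particular, $T$ decreases with both $F$ and $v_0$.

**Amplitude and slope bounds.** The mean numbers of first and later flights per unit $\ln\sigma$ are

$$\nu_0=\frac{\sigma^2\kappa(r_0-\sigma)}{G(r_0)},\qquad 
\nu_1=\frac{\sigma^2}{G(r_0)}\int_\sigma^{r_0}dr\,w(r)D(r)\,\kappa(r-\sigma).$$

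The lengthening of the first flight with $k$ is described by

$$J=\frac{\partial}{\partial r_0}\,\frac{G(r_0-\sigma)+\sigma G'(r_0-\sigma)}{G(r_0)} .$$

With $W=\nu_0+J+f_d\nu_1$, define

$$A(\alpha)=\int_0^{r_0}\frac{d\sigma}{\sigma}\,(\nu_0+f_d\nu_1)\,x(\alpha\sigma),\qquad 
N(\alpha)=\int_0^{r_0}\frac{d\sigma}{\sigma}\,W\,g(\alpha\sigma).\tag{9}$$

Appendix B then proves

$$T\le\frac1{1+bFA(\alpha)},\tag{10}$$

$$-\frac{d\ln T^2}{d\ln k}\ge2bF\,(1-\epsilon)\,N(\alpha),\qquad\epsilon=\frac{F\alpha r_0}{\sqrt{12}}.\tag{11}$$

Neither bound relies on an expansion in $F$ or $\alpha$.

### B. Constraints from the DESI Lyman-α spectrum

DESI measures the amplitude and logarithmic slope of the linear spectrum at $z=3$ and $k_\star=0.009$ s/km [11]:

$$\Delta_\star^2=0.379\pm0.032,\qquad n_\star=-2.309\pm0.019 .$$

Planck data alone, with extra radiation allowed, predict [12]

$$\Delta_\star^2=0.3552^{+0.0075}_{-0.0098},\qquad n_\star=-2.2958^{+0.0042}_{-0.0063}.$$

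Any additional steepening is thus $0.013\pm0.020$, or less than 0.046 at one-sided 95% C.L. The ΛCDM prediction $n_\star=-2.304$ [16] would give 0.037, and the CMB+BAO prediction of Ref. [12] would give 0.050. We take the weakest of these and require

$$-\frac{d\ln T^2}{d\ln k}\bigg|_{k_\star}<0.05,\qquad T(k_\star)>0.92.\tag{12}$$

The second condition corresponds to $2.4\sigma$ in the amplitude. At each parameter point we apply only one of the two tests.

With Planck parameters [17], $k_\star=0.69\ {\rm Mpc}^{-1}$, $k_{\rm eq}=0.0104\ {\rm Mpc}^{-1}$ and $a_{\rm eq}^{-1}=3403$. Hence

$$\alpha=3.2\times10^5\,v_0=\frac{624}{\sqrt\gamma}\left(\frac{\rm GeV}{m}\right)^{3/2}.\tag{13}$$

After horizon entry, cold matter grows as $\ln(I_2a/a_H)$, where $a_H/a_{\rm eq}\simeq k_{\rm eq}/\sqrt2k$ and $I_2\simeq0.47$ with neutrinos included [18]. At $k_\star$ this logarithm vanishes at $r=5.2$. The force does not act instantaneously, so we place the impulse later, at $r_0=4.5$. Appendix C shows that this underestimates the leading suppression.

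With this value, $\epsilon=1.3F\alpha$. Equations (10)–(12) exclude a model if

$$bF\,(1-1.3F\alpha)\,N(\alpha)\ge0.025\qquad\text{(slope test)},\tag{14}$$

$$bFA(\alpha)\ge0.087\qquad\text{(amplitude test)}.\tag{15}$$

### C. Constraints from the high-resolution Lyman-α forest

For larger fractions we use the $2\sigma$ limit $f_W<0.16$ on the dark matter fraction in a 1 keV thermal relic [7]. Matching rms velocities does not order the two spectra, because the velocity distributions have different shapes. The following condition does.

**Comparison inequality.** Let $\bar v$ be the velocity (2) evaluated at $\gamma=1$. Consider a Fermi–Dirac relic with fraction $f_W<F$ and present rms velocity $v_W$. If

$$\bar v^2\,\min\{F,\;2(F-f_W)\}\ge f_W\,v_W^2,\tag{16}$$

then $T(k)\le T_W(k)$ at every $k$.

The proof is in Appendix A. As in Ref. [9], we regard a spectrum that lies everywhere below an excluded one as excluded.

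The thermal relation $f_W\Omega_{\rm DM}h^2=(T_W/T_\nu)^3\,m_W/94\ {\rm eV}$, where $T_W$ now denotes the relic temperature, gives $v_W=3.60\,T_W/m_W=7.3\times10^{-8}$. Equations (2) and (16) then exclude

$$m\lesssim1.64\ {\rm TeV}\times\big[\min\{F,\;2F-0.32\}\big]^{1/3},\qquad F>0.16.\tag{17}$$

We have assumed that Ref. [7] uses this standard relation. If its warm component instead keeps the temperature of pure warm dark matter, $v_W$ is larger by $0.16^{-1/3}$ and the masses in Eq. (17) must be multiplied by $2/3$.

### D. Numerical results

All numbers were obtained by hand quadrature of the formulas above. No Boltzmann code was run. Table I lists the weights.

**Table I.** Flight weights for $r_0=4.5$. All vanish at $\sigma=4.5$.

| $\sigma$ | 0 | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 | 4 |
|---|---|---|---|---|---|---|---|---|---|
| $\nu_0$ | 0 | 0.022 | 0.109 | 0.290 | 0.571 | 0.910 | 1.195 | 1.252 | 0.893 |
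| $J$ | 0 | 0.010 | 0.044 | 0.103 | 0.184 | 0.267 | 0.322 | 0.313 | 0.209 |
| $\nu_1$ | 1.200 | 1.028 | 0.796 | 0.565 | 0.360 | 0.199 | 0.088 | 0.027 | 0.003 |
| $W$ | 1.01 | 0.90 | 0.82 | 0.87 | 1.06 | 1.35 | 1.59 | 1.59 | 1.10 |

There are three independent checks.

1. The flights must add up to $r_0$. We find $\int(\nu_0+\nu_1)\,d\sigma=2.670+1.830=4.500$.
2. Solving Eq. (6) directly at order $\alpha^2$ gives $\langle\sum_j\sigma_j^2\rangle=6\int_0^{r_0}DG\,dr/G(r_0)=9.87$. The weights give $7.97+1.90=9.87$.
3. The limit $\nu_1(0)=6/5$, together with $r\propto a^{-1/2}$, reproduces the known growth suppression $a^{-3f/5}$ for a smooth matter fraction $f$ [19].

The moments of $W$ give

$$N=3.90\alpha^2-7.53\alpha^4+9.8\alpha^6-\cdots .$$

Since $W>0.8$ for $\sigma\le4$, we also have $N\ge0.8\,x(4\alpha)$ for every $\alpha$. Table II gives the smallest fraction that satisfies Eq. (14), rounded up.

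**Table II.** Upper limits on the decay-produced fraction at 95% C.L.

| $m$ [GeV] | $\alpha$ | $b$ | $A$ | $N$ | $F_{\rm dec}^{\max}$ |
|---|---|---|---|---|---|
| 25 | 5.69 | 1 | 2.28 | 0.92 | 0.039 |
| 35 | 3.44 | 1 | 1.84 | 0.89 | 0.033 |
| 50 | 2.01 | 1 | 1.38 | 0.90 | 0.031 |
| 80 | 0.99 | 1 | 0.80 | 0.97 | 0.027 |
| 100 | 0.71 | 1.00 | 0.54 | 0.86 | 0.030 |
| 120 | 0.539 | 0.990 | 0.36 | 0.68 | 0.039 |
| 150 | 0.378 | 0.955 | 0.20 | 0.428 | 0.064 |
| 175 | 0.295 | 0.922 | 0.128 | 0.288 | 0.098 |
| 200 | 0.238 | 0.894 | 0.086 | 0.198 | 0.15 |

All larger fractions are excluded too. The left side of Eq. (14) increases with $F$ while $\epsilon\le1/2$. The case $\epsilon>1/2$ requires $F>1/(2.6\alpha)$, and hence $\alpha>0.38$. In that part of the table $bA/\alpha\ge0.4$, so $bFA>0.15$ and Eq. (15) applies.

At 25 GeV, Eq. (15) also gives $F<0.039$. Because $T$ decreases with $v_0$, this limit extends within Eq. (6) to all lighter neutralinos.

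Table III compares the mass limits with those of Ref. [3]. For its Lyman-α entry we converted its condition $\lambda_{\rm fs}<0.330\,h^{-1}$ Mpc into $v_0<1.1\times10^{-7}$ and used Eq. (2).

**Table III.** Lower limits on the bino mass.

| $F_{\rm dec}$ | Ref. [3], LRG | Ref. [3], Lyman-α | This work |
|---|---|---|---|
| 0.04 | not quoted | none | 120 GeV |
| 0.1 | 11 GeV | none | 175 GeV |
| 0.2 | not quoted | none | 0.7 TeV |
| 0.35 | 25 GeV | 0.7 TeV | 1.1 TeV |

With the alternative temperature convention of Sec. III C, the last two entries become 0.47 and 0.77 TeV. Extrapolating thermal-relic contours to $F=0.1$ would suggest a mass above 175 GeV, but it requires relic masses below the range covered by Refs. [7,8].

The inequalities are proved, but turning them into limits involves the following approximations.

- **Use of the DESI compression.** We assume that $(\Delta_\star^2,n_\star)$ captures the data for this model, as Refs. [10,12] do for thermal relics. We also assume that the CMB prediction is not shifted by the gravitinos. At the 175 GeV boundary the curvature $d^2\ln P/d(\ln k)^2$ changes by about $-0.1$, which the compression ignores. This is the main assumption that a full flux-spectrum analysis should test; see also Ref. [20].
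- **Horizon entry.** The parameter $\alpha$ is also the typical $p/m_{\tilde G}$ at horizon entry. Appendix C covers small $\alpha$, which includes the 175 GeV limit. Below 80 GeV, where $\alpha>1$, the first flight is treated only approximately. Its contribution to $A$ is then close to saturation.
- **Baryons.** In reality they are held by photons until $r\simeq1.1$. Letting them cluster earlier dilutes the gravitinos' share of the self-gravity. We expect this to weaken our limits, but have not proved it.
- **Late times.** We neglect dark energy and take $r\to0$ instead of $r=0.07$ at $z=3$. At leading order the latter changes $A$ by $f_d\alpha^2r^2/6$. The effect on $N$ is about 5% at 25 GeV and below 0.1% at 175 GeV.
- **Decay epoch.** Decay after freeze-out requires $m_{\tilde G}\gtrsim20$ keV at $m\simeq1$ TeV. The mass limits scale roughly as $g_*^{-1/18}$, so they are up to 14% stronger for late decays.

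Near $F=0.1$ the slope signal scales approximately as $m^{-3}$. A 30% error in it would move the mass limit by only about 10–15%.

## IV. Conclusions

We have bounded the linear power spectrum of partly decay-produced gravitino dark matter by writing its transfer function as an average over free-streaming flights. Under the assumptions listed above, the DESI slope raises the bino mass limit at $F_{\rm dec}=0.1$ from 11 GeV to 175 GeV. It also restricts $F_{\rm dec}$ to less than 0.04 between 25 and 120 GeV. For $F_{\rm dec}=0.35$, the comparison with thermal relics gives 1.1 TeV. Equations (10) and (11) can be applied directly to future measurements of $\Delta_\star^2$ and $n_\star$.

## Appendix A: Streaming functions and the comparison inequality

**Proof of Eq. (4).** The mean of $(1-t^2)/4$ on $[0,1]$ is $1/6$. Jensen's inequality applied to Eq. (3) therefore gives $\varphi\ge e^{-u}$. The last two inequalities in Eq. (4) follow from $\tanh(u/2)\le u/2$ and $1+u/2\ge\sqrt{2u}$.

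For the first inequality, let $q(s)=s/(1+2s^2/3)$. Then

$$q'+2sq=1+\frac{8s^4}{9(1+2s^2/3)^2}\ge1=\mathcal D'+2s\mathcal D .$$

Both functions vanish at $s=0$, so $\mathcal D\le q$. Setting $s=y/2$ gives $\varphi\le1/(1+u)$.

**Both decay channels.** Now let $u=\bar\alpha^2\sigma^2/6$, where $\bar\alpha$ is Eq. (5) evaluated at $\bar v$. By Eq. (4), a channel with rms velocity $\bar v/\sqrt\theta$ has $\varphi\le\theta/(\theta+u)$. This bound is increasing and concave in $\theta$.

The two channels have $\theta=\gamma$ and $\theta=\gamma/(1-\zeta)^2$. Their mean is $\cos^2\theta_W+(1-\zeta)^2\sin^2\theta_W\le1$. Hence $X\ge u/(1+u)$.

**The thermal relic.** The Fermi–Dirac distribution factorizes as

$$\frac1{e^p+1}=\frac12\,e^{-p/2}\prod_{n\ge0}\left[1+\frac{p^2}{(2n+1)^2\pi^2}\right]^{-1}.$$

Every factor is completely monotone in $p^2$. By Bernstein's theorem the distribution is a positive mixture of Gaussians, and so is its Fourier transform. Jensen's inequality then gives

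$$0\le X_W\le1-e^{-\rho u},\qquad\rho=v_W^2/\bar v^2 .$$

**Proof of the comparison inequality.** Put $\lambda=F/f_W$. Condition (16) says that $\rho\le\lambda$ and $\rho+2\le2\lambda$. We show that $\lambda u/(1+u)\ge1-e^{-\rho u}$ for all $u\geq0$.

For $\rho u\le2$, use $1-e^{-\rho u}\le\rho u/(1+\rho u/2)$. It then suffices that $\lambda(1+\rho u/2)\ge\rho(1+u)$. This is linear in $u$, and at the endpoints $u=0$ and $u=2/\rho$ it reduces to the two conditions above.

For $\rho u\ge2$, we have $\lambda u/(1+u)\ge2\lambda/(\rho+2)\ge1$.

Thus $FX\ge f_WX_W$ for every flight. The flights have the same law in both models, so Eq. (8) gives $T\le T_W$. ∎

## Appendix B: Flight representation and bounds

**Proof of Eq. (8).** Iterate Eq. (6) up to a final time $r_f>0$. The $n$th term is an integral over $r_0>r_1>\dots>r_n>r_{n+1}=r_f$ of

$$\prod_{j=1}^n w(r_j)\;\prod_{j=0}^n\sigma_j\big[1-F_jX(\sigma_j)\big].$$

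The series converges because the Volterra kernel is bounded. At $F=0$ its terms are positive. Dividing by their sum $D(r_f)$ turns the series into an average of $\prod_j(1-F_jX_j)$, where $X_j=X(\sigma_j)$.

At $F=0$, the sum over all continuations from a point $r$ is

$$G_f(r)=D_+(r_f)G(r)-G(r_f)D_+(r).$$

The next point therefore has density $(r-r')w(r')G_f(r')/G_f(r)$, and the remaining probability ends the chain. As $r_f\to0$, $G_f/D_+(r_f)\to G$, and the density tends to Eq. (7). The limit is normalized because $G''=\kappa$ and $G(0)=G'(0)=0$.

The law of any finite number of steps thus converges. By Eq. (4), all flights after $r_n$ change the product by at most $F\alpha r_n/\sqrt{12}$. Each step of Eq. (7) halves $r$ with probability bounded away from zero, so $r_n\to0$ almost surely. This proves Eq. (8).

The sum over paths from $r_0$ to $r$ is $D(r)$. The mean density of the points $r_{j\ge1}$ is therefore $wDG/G(r_0)$, and multiplying by Eq. (7) gives $\nu_1$. Integrating Eq. (7) gives

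$${\rm Prob}(\sigma_0>\sigma)=\frac{G(r_0-\sigma)+\sigma G'(r_0-\sigma)}{G(r_0)},$$

whose $r_0$ derivative is $J$.

**Lemma.** *Chains with different $r_0$ can be constructed from the same random numbers so that every $r_j$ and every $\sigma_j$ is nondecreasing in $r_0$.*

*Proof.* We first show that $\ln\kappa$ is concave. Let $L=G'/G$, so that $L'=w-L^2$. Since $(\ln w)''=w/3$,

$$(\ln\kappa)''=\tfrac43w-L^2=U^2-L^2,\qquad U=\frac{\sqrt2}{\sinh(r/2)} .$$

At small $r$, $L\simeq3/r$ exceeds $U\simeq2\sqrt2/r$. At a first point where $L=U$ we would have

$$L'=-\frac1{2\sinh^2(r/2)}>-\frac{\cosh(r/2)}{\sqrt2\,\sinh^2(r/2)}=U' .$$

This is impossible for a first contact from above. Hence $L>U$ everywhere, and $\ln\kappa$ is concave.

Now compare single steps from $r_a<r_b$. The ratio of the densities of the next point is proportional to $(r_b-r')/(r_a-r')$, which increases with $r'$. The ratio of the densities of the flight is proportional to $\kappa(r_b-\sigma)/\kappa(r_a-\sigma)$, which increases with $\sigma$ by concavity. Every quantile of both $r'$ and $\sigma$ is therefore nondecreasing in the starting point.

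Draw $r_{j+1}$ as the $U_j$-quantile of $p(\cdot|r_j)$, with independent uniform numbers $U_j$. Then $\sigma_j$ is the $(1-U_j)$-quantile of the flight. The claim follows by induction on $j$. ∎

**Proof of Eq. (10).** Let $R(r)$ be the average product for a chain that starts at $r$ with all weights equal to $f_dF$. The lemma and $f_d\le1$ give $R(r_{j+1})\ge R(r_0)\ge T$. Telescoping the product in Eq. (8) and using the Markov property,

$$1-T=\sum_j\big\langle F_jX_j\,R(r_{j+1})\big\rangle\ge T\sum_j\langle F_jX_j\rangle\ge T\,bFA .$$

Rearranging gives Eq. (10). ∎

**Proof of Eq. (11).** Both $\alpha$ and $r_0$ increase with $k$. By the lemma, each $X_j$ is then nondecreasing in $k$ for every realization.

By Eq. (4) and $\sum_j\sigma_j=r_0$, we have $\sum_jF_jX_j\le\epsilon$. Hence any subproduct of the factors in Eq. (8) is at least $1-\epsilon$. Changing the factors one at a time from $k$ to $k'>k$ gives

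$$T(k)-T(k')\ge\big[1-\epsilon(k')\big]\sum_jF_j\big\langle X_j(k')-X_j(k)\big\rangle .$$

For $\epsilon<1$ we may drop the non-negative $Z$-channel increments. Letting $k'\to k$,

$$-\frac{dT}{d\ln k}\ge(1-\epsilon)\,bF\left(\alpha\,\partial_\alpha+\partial_{r_0}\right)A .$$

The $\alpha$ derivative gives the $\nu_0$ and $\nu_1$ terms of $N$. The $r_0$ derivative of the first flight gives the $J$ term, because

$$\langle x(\alpha\sigma_0)\rangle=\int{\rm Prob}(\sigma_0>\sigma)\,g(\alpha\sigma)\,\frac{d\sigma}{\sigma}.$$

The $r_0$ derivative of the later flights is non-negative by the lemma, and we drop it. Dividing by $T\le1$ gives Eq. (11). For $\epsilon\ge1$ the bound is trivial, since $T$ is nonincreasing in $k$. ∎

## Appendix C: Horizon entry

Relativistic corrections at horizon entry are of order $\alpha^2$, the same order as the signal. We compute them here, treating radiation as a perfect fluid.

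Let $\xi=k\tau$, with $\tau$ the conformal time. The Newtonian-gauge potential is $\psi=3j_1(\xi/\sqrt3)/(\xi/\sqrt3)$. A gravitino has speed $V=\beta/\sqrt{\beta^2+\xi^2}$, where the rms value of $\beta$ is $\alpha$. Write the perturbation of its distribution as $-pf_0'(p)\Theta$. For adiabatic initial conditions, the collisionless Boltzmann equation [21] gives the monopole

$$\Theta_0=-\tfrac12j_0(\chi_0)+\int_0^\xi d\xi'\left[\psi'j_0(\chi)-\frac{\psi}{V}\,j_1(\chi)\right].$$

Here $\chi=\int_{\xi'}^\xi V\,d\xi''$, and $\chi_0$ is its value at $\xi'=0$. The number density contrast is the average of $\beta^{-2}\partial_\beta(\beta^3\Theta_0)$ over the particles.

Put $\ell=\ln(\xi/\xi')$ and $\eta=\ln(2\xi/\beta)$. Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ denote integrals over $\xi'$ with the unit-normalized weights $\psi\xi'/9$ and $-\psi'$. For $\xi\gg1$, the contributions of order $\beta^2$ to $\Theta_0$ are:

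- $\eta^2/12$, from the initial term;
- $\langle\ell^2\rangle_2/6$, from the $\psi'$ term;
- $\tfrac3{10}\langle\ell^3\rangle_1$, from the cubic term of $j_1$;
- $-\tfrac1{12}\left(\eta^2-\langle\ell^2\rangle_2+\langle\ell\rangle_2-\tfrac12\right)$, from the linear term of $j_1$.

The last follows by writing $\psi$ as a superposition of step functions and substituting $\xi'=\beta\sinh t$. The $\eta^2$ terms cancel. With $s=\langle\ell\rangle_1+\tfrac12$, the result is

$$\delta=-9\left[s-\frac{\alpha^2}{6}Q(s)\right],\qquad Q=\langle\ell^3\rangle_1+\tfrac56\langle\ell^2\rangle_2-\tfrac5{18}\langle\ell\rangle_2+\tfrac5{36}.$$

The moments follow from

$$\left\langle\Big(\frac{\xi'}{\sqrt3}\Big)^{\!n}\right\rangle_1=\frac{2^{n-1}\sqrt\pi\,\Gamma(1+\frac n2)}{\Gamma(\frac{3-n}2)},\qquad
\left\langle\Big(\frac{\xi'}{\sqrt3}\Big)^{\!n}\right\rangle_2=\frac{3\cdot2^{n-2}\sqrt\pi\,\Gamma(1+\frac n2)}{\Gamma(\frac{5-n}2)} .$$

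For the first weight, $\ell$ has mean $s-\tfrac12$, variance 0.178 and third cumulant 0.404. For the second, it has mean $s-\tfrac56$ and variance 0.289. Therefore

$$Q=s^3-\tfrac23s^2-0.38s+1.20>s\left(s-\tfrac12\right)^2\qquad(s>0).$$

An instantaneous impulse at $s=0$ would give $Q=s^3$. Averaging $Q(s)/s$ over the first flight from $r=5.2$ gives 9.2, whereas Eq. (6) with $r_0=4.5$ uses $\langle\sigma_0^2\rangle=8.0$. Our choice thus underestimates the leading first-flight suppression by about 13%. This leaves some margin for neutrino anisotropic stress, which we include only through $I_2$.
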